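\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A sharp non-uniform fourth moment theorem]{The sharp non-uniform fourth moment theorem on the Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

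\begin{abstract}
Let $F$ be a multiple Wiener--It\^o integral of any order on the Poisson space, with unit variance and finite fourth cumulant $\kappa$. We prove that
\[
|\P(F\le x)-\Phi(x)|\le C\Big(\sqrt\kappa\,(1+x^2)e^{-x^2/2}+\frac{\kappa}{1+x^4}\Big)
\]
with an absolute constant $C$. Combined with Chebyshev's inequality, this bound is optimal up to an absolute factor for every order, every $\kappa$ and every $x$. It strengthens the Wasserstein bound of D\"obler, Vidotto and Zheng (2018) and the Kolmogorov bound of Zheng (2026).

As consequences we find the exact zone of normal tail asymptotics and the exact worst-case rates in the $p$-Wasserstein distances for $1\le p\le4$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Outline}
D\"obler, Vidotto and Zheng \cite{DVZ} showed that a normalised element of a Poisson Wiener chaos with fourth cumulant $\kappa$ is within Wasserstein distance $O(\sqrt\kappa)$ of the normal law, with no assumption beyond a finite fourth moment. That distance is the integral of the error $|\P(F\le x)-\Phi(x)|$. In this article we determine how large the error can be at each point $x$ (Theorems \ref{main} and \ref{lower}). The hypothesis is the same, and the constants again do not depend on the order of the chaos.

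The main difficulty is the Gaussian weight. Stein's method leads to error terms that are known to be small only in $L^2$, and the Cauchy--Schwarz inequality then produces the square root of the normal tail. No higher moments are available. We bound all error terms by one function, which is in turn dominated by an average along the Ornstein--Uhlenbeck semigroup (Proposition \ref{majorant}). This property prevents the errors from concentrating where $F$ is large.

\subsection{Motivation and related works}
The fourth moment theorem was discovered on the Gaussian space by Nualart and Peccati \cite{NP}. D\"obler and Peccati \cite{DP} proved it on the Poisson space, under some integrability conditions, by adapting the spectral method of Ledoux \cite{Led}. The results closest to ours remove these conditions.

\begin{theorem}[\cite{DVZ}, \cite{Zhe}]\label{known}
Let $F$ belong to a Poisson Wiener chaos of order $q\ge1$, with $\E[F^2]=1$ and $\kappa=\E[F^4]-3<\infty$. The Wasserstein and Kolmogorov distances to a standard normal variable $N$ satisfy
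\[
d_\W(F,N)\le\big(\sqrt{2/\pi}+4/3\big)\sqrt\kappa,\qquad d_{\mathcal K}(F,N)\le15.6\sqrt\kappa .
\]
\end{theorem}

The first bound is \cite[Theorem 1.2]{DVZ} and the second is due to Zheng \cite{Zhe}. Non-uniform Malliavin--Stein bounds have been given by Butzek and Eichelsbacher \cite{BE}, also for Poisson functionals, and by Dung, Vi and Thuy \cite{DVT} on the Gaussian space. Schulte and Th\"ale \cite{ST} study moderate deviations on Poisson chaos by controlling cumulants of all orders. For sums of independent variables, non-uniform bounds with an exponential and a polynomial term are classical, as is their use for moderate deviations; see Michel \cite{Mic}. We know of no earlier bound of this form on Poisson chaos in terms of the fourth cumulant alone.

We use the spectral estimates of \cite{DP,DVZ} and the approximation theorem of \cite{Zhe}. Our treatment of level crossings localises an integration by parts of Schulte \cite{Sch} and Eichelsbacher and Th\"ale \cite{ET}; see also Shao and Zhang \cite{SZ}. The embedding argument in Lemma \ref{coupling} follows Heyde and Brown \cite{HB}.

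\subsection{General framework}
Let $\eta$ be a Poisson random measure with a $\sigma$-finite control. Write $\CC_q$ for its $q$-th Wiener chaos and $J_q$ for the orthogonal projection onto $\CC_q$. The Ornstein--Uhlenbeck generator $L$ acts on $\CC_q$ as multiplication by $-q$; see \cite{Las}. For $q\ge1$ we call $F\in\CC_q$ \emph{normalised} if $\E[F^2]=1$ and $\kappa(F):=\E[F^4]-3<\infty$. One then has $\kappa(F)>0$ by \cite[Remark 5.2]{DVZ}. In all statements about optimality, $\eta$ has Lebesgue control on $\R_+$.

The variable $N$ is standard normal, with density $\varphi$, distribution function $\Phi$ and tail $\Psi=1-\Phi$. The letters $C,c$ denote positive \emph{absolute} constants, which may change from line to line.

\subsection{Main results in the one-dimensional case}
For $\kappa>0$ and $x\in\R$ put
\[
\EE(\kappa,x):=\min\Big\{\frac1{1+x^2},\ \sqrt\kappa\,(1+x^2)\varphi(x)+\frac{\kappa}{1+x^4}\Big\}.
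\]

\begin{theorem}[Non-uniform fourth moment bound]\label{main}
For every $q\ge1$, every normalised $F\in\CC_q$ and every $x\in\R$,
\[
|\P(F\le x)-\Phi(x)|\le C\,\EE(\kappa(F),x).
\]
\end{theorem}

\begin{theorem}[Optimality]\label{lower}
For every $q\ge1$, $\kappa>0$ and $x\in\R$ there is a normalised $F\in\CC_q$ with $\kappa(F)\le\kappa$ and
\[
|\P(F\le x)-\Phi(x)|\ge c\,\EE(\kappa,x).
\]
\end{theorem}

The integral and the supremum of $\EE(\kappa,\cdot)$ are both at most $C\sqrt\kappa$. Thus Theorem \ref{main} contains Theorem \ref{known}, apart from the values of the constants. The first step of our proof also lowers these values.

\begin{prop}\label{explicit}
For every normalised $F\in\CC_q$, with $\kappa=\kappa(F)$,
\[
d_\W(F,N)\le\big(\sqrt{2/\pi}+1\big)\sqrt\kappa,\qquad
d_{\mathcal K}(F,N)\le\Big(\frac12+\frac2{\sqrt3}\Big)\sqrt\kappa<1.66\sqrt\kappa .
\]
\end{prop}

The next two corollaries depend on the exact form of $\EE$.

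\begin{cor}[Zone of normal tails]\label{zone}
Let $0<\kappa_n\to0$ and $x_n\ge0$. If
\begin{equation}\label{eq:zone}
2\log(1/\kappa_n)+3\log\log(1/\kappa_n)-x_n^2\longrightarrow+\infty,
\end{equation}
then $\P(F_n>x_n)/\Psi(x_n)\to1$ for all orders $q_n$ and all normalised $F_n\in\CC_{q_n}$ with $\kappa(F_n)\le\kappa_n$. If \eqref{eq:zone} fails, then for any prescribed orders the conclusion fails for some such sequence.
\end{cor}

Write $\W_p(X,Y)$ for the infimum of $\|X-Y\|_p$ over all couplings, so that $\W_1=d_\W$.

\begin{cor}[Transport distances]\label{transport}
For $q\ge1$, $0<\kappa\le1$ and $1\le p\le4$, the supremum of $\W_p(F,N)$ over normalised $F\in\CC_q$ with $\kappa(F)\le\kappa$ lies between two absolute multiples of
\[
\sqrt\kappa+\kappa^{1/p}\big(\log(e/\kappa)\big)^{\frac12-\frac2p}.
\]
\end{cor}

\begin{remark}
(a) The Gaussian term of $\EE$ is caused by lattice effects for bounded $x$ and by skewness for large $x$. The polynomial term is caused by one large jump.

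(b) For $2<p<4$, Corollary \ref{transport} gains a logarithmic factor over the rate $\kappa^{1/p}$ obtained by interpolating between $p=2$ and $p=4$.

(c) We do not compute the constant in Theorem \ref{main}.
\end{remark}

\subsection{A consequence in the multivariate case}

\begin{cor}\label{multi}
Let $F=(F_1,\dots,F_d)$ have components in $\CC_q\cap L^4(\P)$ and identity covariance, and let $N_d$ be standard Gaussian in $\R^d$. For every half-space $H$ whose boundary is at distance $x$ from the origin,
\[
|\P(F\in H)-\P(N_d\in H)|\le C\,\EE\big(\E|F|^4-\E|N_d|^4,\,x\big).
\]
\end{cor}

The constant depends on neither $d$ nor $q$. Vectors with components of different orders, which \cite[Theorem 1.7]{DVZ} treats for smooth test functions, are not covered here.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec2} reduces the problem to a Markov chain and introduces the dominating function. Section \ref{sec3} contains a Gaussian coupling and the form of Stein's method that we need. The main results are proved in Section \ref{sec4}, and the auxiliary statements in Section \ref{sec5}.

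\section{Stochastic analysis for finitely many Poisson counts}\label{sec2}

\subsection{Basic operators and notation}
The martingale core theorem of \cite{Zhe} states that every $F\in\CC_q\cap L^4(\P)$ is an $L^4$-limit of elements of $\CC_q$, each of which is a polynomial in the counts of $\eta$ on finitely many disjoint sets of finite positive measure. Theorem \ref{main}, Proposition \ref{explicit} and inequality \eqref{W4} below are preserved under normalisation and passage to such limits. For distribution functions, one passes to the limit at continuity points and uses right-continuity.

In proving these three results we may therefore assume that the probability space is $\N_0^m$, with the product of Poisson laws of means $\mu=(\mu_1,\dots,\mu_m)$. Then $\bigoplus_{k\le j}\CC_k$ is the space of polynomials of degree at most $j$. Fix a normalised $F\in\CC_q$ and write $\kappa=\kappa(F)$. All functions below have polynomial growth, so all expectations converge.

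Let $(X_t)$ be the reversible Markov chain with jump rates
\[
K(n,n+e_i)=\mu_i/q,\qquad K(n,n-e_i)=n_i/q .
\]
It is stationary under $\P$ and starts at $n$ under $\P_n$. Its generator is $\LL=L/q$, so that $\LL F=-F$, and its semigroup is $P_t=e^{t\LL}$. View $n$ as a configuration with $n_i$ points of type $i$. By \emph{Mehler's formula}, $X_t$ is obtained from $X_0$ by keeping each point independently with probability $e^{-t/q}$ and adding an independent Poisson vector of mean $(1-e^{-t/q})\mu$.

On polynomials of degree at most $2q$, the spectrum of $-\LL$ lies in $[0,2]$. On this space the inverse $P_{-t}$ of $P_t$ has $L^2$-norm at most $e^{2t}$.

An \emph{edge} is a pair $(n,n')$ with $K(n,n')>0$. For a function $G$ of the state and a function $a$ of the edge, put
\[
\nabla G=G(n')-G(n),\qquad \overline G=\frac{G(n)+G(n')}2,\qquad
\av a(n)=\sum_{n'}K(n,n')a(n,n'),
\]
and $D_iG(n)=G(n+e_i)-G(n)$. Thus $\LL G=\av{\nabla G}$, and $D_i$ maps $\CC_q$ into $\CC_{q-1}$. By reversibility, $\E\av a$ does not change when the two arguments of $a$ are exchanged. Hence
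\begin{equation}\label{ibp}
\E[G\LL H]=-\tfrac12\E\av{\nabla G\,\nabla H},
\end{equation}
and, for symmetric $a$,
\begin{equation}\label{sym}
\E\av{\overline G a}=\E[G\av a],\qquad \E\av a=\frac2q\sum_i\mu_i\,\E[a(\cdot,\cdot+e_i)].
\end{equation}

\subsection{Estimates via spectral decomposition}
Set
\[
\delta=\nabla F,\qquad U=\tfrac12\av{\delta^2}-1,\qquad R=\av{\delta^4}.
\]

\begin{lemma}[\cite{DP,DVZ}]\label{spectral}
We have $\E U=0$, $\E[U^2]\le\kappa$, $0\le\E[UF^2]\le\kappa$ and $\E R\le8\kappa$.
\end{lemma}

\begin{proof}
It is shown in \cite[Section 5.1]{DVZ} that $\sum_{k=1}^{2q-1}\|J_k(F^2)\|_2^2\le\kappa$. The first three claims follow, because
\[
U=F^2+\tfrac12\LL(F^2)-1=\sum_{k=1}^{2q-1}\Big(1-\frac k{2q}\Big)J_k(F^2).
\]
The symmetrisation of $4F(n)^3\delta+6F(n)^2\delta^2$ is $\delta^4$. Therefore $\E R=-4\E[F^4]+12\E[F^2(1+U)]=12\E[UF^2]-4\kappa\le8\kappa$.
\end{proof}

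To measure the jumps of $F$ across a level $y$, put $V_i=D_iF$ and
\[
c_y=|\nabla\one_{\{F>y\}}|,\qquad T_y=\frac1q\sum_i\mu_iV_i^2\,|D_i\one_{\{F>y\}}|.
\]
By \eqref{sym}, $\E\av{\delta^2c_y}=2\E T_y$. We also define
\[
S_1=\frac1q\sum_i\mu_iV_i^4,\qquad
S_2=\frac1{q^2}\sum_{i,j}\mu_i\mu_j\Big[\big(D_j(V_i^2)\big)^2+\tfrac13(D_jV_i)^4\Big].
\]

\begin{lemma}\label{crossing}
We have $\E S_1\le4\kappa$ and $\E S_2=\frac{4(q-1)}{3q}\E S_1$. For $y\in\R$, $s>0$ and $\alpha=q(1-e^{-s/q})$,
\[
P_sT_y\le\tfrac12\big(\alpha^{-1}P_sS_1+P_sS_2\big)^{1/2},\qquad \E T_y\le2\sqrt{\kappa/3}.
\]
\end{lemma}

The next proposition provides the dominating function. Property (d) is the one that gives decay in $x$.

\begin{prop}\label{majorant}
There is a polynomial $A\ge0$ on $\N_0^m$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $U^2+R\le A$ and $\E A\le C\kappa$.
\item $\LL A\le A$, and $P_tA\le e^tA$ for $t\ge0$.
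\item $P_sT_y\le2\sqrt{A/s}$ for $y\in\R$ and $0<s\le1$.
\item For each $t\ge0$ there is $H_t\ge0$ such that $\sqrt A\le P_tH_t$ and $\|H_t\|_2\le Ce^{2t}\sqrt\kappa$.
\end{enumerate}
\end{prop}

Lemma \ref{crossing} and Proposition \ref{majorant} are proved in Section \ref{sec5}.

\section{Stein's method along the Ornstein--Uhlenbeck chain}\label{sec3}

\subsection{A Gaussian coupling}
Put $\xi_t=F(X_t)-e^{-t}F(X_0)$ and $\sigma_t^2=1-e^{-2t}$. Since $\LL F=-F$ and $(2+\LL)F^2=2(1+U)$, we have $\E_n\xi_t=0$ and
\begin{equation}\label{var}
\E_n[\xi_t^2]=\int_0^t2e^{2(u-t)}\big(1+P_uU(n)\big)\,du .
\end{equation}

\begin{lemma}\label{coupling}
Under $\P_n$ we have $\W_4(\xi_t,\sigma_tN)^4\le Ce^tA(n)$. Moreover,
\begin{equation}\label{W4}
\W_4(F,N)^4\le C\kappa .
\end{equation}
\end{lemma}

By Markov's inequality it follows that, for $v\ge0$ and $b>0$,
\begin{equation}\label{tails}
\P_n(\xi_t>v+b)\le\Psi(v)+\frac{Ce^tA(n)}{b^4},\qquad
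\P(F>v+b)\le\Psi(v)+\frac{C\kappa}{b^4}.
\end{equation}

\subsection{Bounds for the Stein functional}
Let $f$ be a Lipschitz function with left derivative $f'$. Define
\[
\DD(f)=\E[Ff(F)-f'(F)],\qquad r_f=\nabla f(F)-\delta\,\overline{f'(F)}.
\]
The edge function $r_f$ is the error of the trapezoidal rule for $f'$. From \eqref{ibp} and \eqref{sym} we get
\begin{equation}\label{stein}
\DD(f)=\E[Uf'(F)]+\tfrac12\E\av{\delta\,r_f}.
\end{equation}
Suppose that $F$ takes the values $a<b$ at the ends of an edge. If $f'$ has locally bounded variation, then
\begin{equation}\label{trap}
|r_f|=\Big|\int_{[a,b)}\Big(\frac{a+b}2-y\Big)\,df'(y)\Big|.
\end{equation}
If $f$ is $C^3$ on $[a,b]$, then $|r_f|\le\frac1{12}|\delta|^3\sup_{[a,b]}|f'''|$.

For smooth $f$, the part of $\DD(f)$ of order $\sqrt\kappa$ involves only a Gaussian average.

\begin{prop}\label{smooth}
Let $\kappa\le1$, and let $f\in C^4(\R)$ satisfy $\|f^{(j)}\|_\infty\le M$ for $1\le j\le4$. Then
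\[
|\DD(f)|\le\sqrt\kappa\,|\E f''(N)|+CM\kappa\log(e/\kappa).
\]
\end{prop}

Lemma \ref{coupling} and Proposition \ref{smooth} are also proved in Section \ref{sec5}.

\section{Proofs of main results}\label{sec4}

\subsection{Proof of Proposition \ref{explicit}}
For $x\in\R$ let
\begin{equation}\label{sol}
f(y)=\frac{\Phi(\min\{x,y\})\,\Psi(\max\{x,y\})}{\varphi(y)} .
\end{equation}
Then $yf(y)-f'(y)=\one_{\{y>x\}}-\Psi(x)$, so $\DD(f)=\P(F>x)-\Psi(x)$. By \cite[Lemma 2.3]{CGS}, $f'$ has oscillation at most $1$ and $yf(y)$ is increasing. The limits of $yf(y)$ at $\mp\infty$ are $-\Psi(x)$ and $\Phi(x)$, so $f'$ has total variation at most $2$. Now \eqref{stein}, \eqref{trap} and Lemmas \ref{spectral} and \ref{crossing} give
\[
|\DD(f)|\le\tfrac12\E|U|+\tfrac14\int2\,\E T_y\,|df'|(y)\le\Big(\frac12+\frac2{\sqrt3}\Big)\sqrt\kappa .
\]

For $1$-Lipschitz test functions, the Stein solution satisfies $\|f'\|_\infty\le\sqrt{2/\pi}$ and $\|f''\|_\infty\le2$ \cite[Lemma 2.4]{CGS}. Then $|r_f|\le\delta^2/2$ by \eqref{trap}. Since $\E\av{|\delta|^3}\le\sqrt{2\E R}\le4\sqrt\kappa$, the Wasserstein bound follows from \eqref{stein}. \qed

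\subsection{Proof of Theorem \ref{main}}
Replacing $F$ by $-F$ and using the continuity of $\Phi$ and $\EE$, we may take $x\ge0$. The bound $C/(1+x^2)$ follows from Chebyshev's inequality. It remains to obtain the second expression in $\EE$. Proposition \ref{explicit} does this for $x\le6$. Markov's inequality for fourth moments does it for $x>6$ and $\kappa>1$.

From now on $x\ge6$ and $\kappa\le1$. Put
\[
\eps=x^{-16},\qquad\theta=\min\{1,A/\eps\},\qquad\chi=(1-\theta)^2,\qquad w(y)=(4y/x-1)_+ .
\]
The cutoff $\chi$ vanishes unless $A<\eps$. The first lemma bounds the cost of inserting it.

\begin{lemma}\label{bad}
\begin{enumerate}[\rm(a)]
\item $\E[\theta\one_{\{F>y\}}]\le C\kappa/y^4$ for all $y\ge x/4$.
\item $\E\big[w(F)\big(|\LL\chi|+\av{(\nabla\theta)^2}\big)\big]\le C\kappa/x^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Sigma=\{y<F\le2y\}$. If $X_0,X_2\in\Sigma$, then $\xi_2>y/2$. Since $y^4\Psi(y/4)\le C\eps$, inequality \eqref{tails} with $v=b=y/4$ shows that
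\[
P_2\one_\Sigma\le Cy^{-4}(\eps+A)\quad\text{on }\Sigma .
\]
Put $G=\one_\Sigma\sqrt A/(\eps+A)$ and $I=\E[G\sqrt A]=\E[G^2(\eps+A)]$. By $2ab\le a^2+b^2$ and reversibility,
\[
\|P_1G\|_2^2=\E[G(X_0)G(X_2)]\le\E[G^2P_2\one_\Sigma]\le Cy^{-4}I .
\]
Proposition \ref{majorant}(d) gives $I\le\E[H_1P_1G]\le C\sqrt\kappa\,y^{-2}\sqrt I$, that is, $I\le C\kappa/y^4$. As $\theta\le2A/(\eps+A)$, we have $\E[\theta\one_\Sigma]\le2I$. Summing over $y,2y,4y,\dots$ proves (a).

(b) We have $\LL\theta\le\theta$. Where $A\le\eps$, this follows from $\LL\theta\le\LL A/\eps$. Elsewhere $\theta$ is maximal, so $\LL\theta\le0$. Since $\LL\chi=-2(1-\theta)\LL\theta+\av{(\nabla\theta)^2}$, it follows that
\[
\Lambda:=\LL\chi+2\theta\ge\av{(\nabla\theta)^2}\ge0,\qquad |\LL\chi|\le\Lambda+2\theta .
\]
Convexity of $w$ gives $\LL(w(F))\ge-Fw'(F)$. As $0\le1-\chi\le2\theta$,
\[
\E[w(F)\LL\chi]=\E[(\chi-1)\LL(w(F))]\le2\E[\theta Fw'(F)].
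\]
Both $w(F)$ and $Fw'(F)$ are at most $4x^{-1}F\one_{\{F>x/4\}}$. Integrating (a) gives $\E[\theta F\one_{\{F>x/4\}}]\le C\kappa/x^3$. Hence $\E[w(F)\theta]$ and $\E[w(F)\Lambda]$ are at most $C\kappa/x^4$, which proves (b).
\end{proof}

The second lemma produces the Gaussian weight.

\begin{lemma}\label{good}
For $x-1\le y\le x$ and $\Omega_y=\{F>y,\ A\le12\eps\}$,
\[
\E\big[\sqrt A\,\one_{\Omega_y}\big]\le C\sqrt\kappa\,x^2\Psi(y)+C\kappa x^{-5}.
\]
\end{lemma}

\begin{proof}
On $\Omega_y$ we have $A\le12\eps\theta$, so Lemma \ref{bad}(a) yields
\begin{equation}\label{small}
\E[A\one_{\Omega_y}]\le C\kappa x^{-20}.
\end{equation}
By \eqref{tails}, $\P(F>2y)\le\Psi(3y/2)+C\kappa\le C(\Psi(y)^2+\kappa)$. By Cauchy--Schwarz and \eqref{small}, the set $\Omega_y\cap\{F>2y\}$ therefore contributes at most $C\sqrt\kappa\,x^{-10}(\Psi(y)+\sqrt\kappa)$.

Let $\Sigma=\Omega_y\cap\{F\le2y\}$ and $t=\log x$. If $X_0,X_{2t}\in\Sigma$, then $\xi_{2t}>y-2/x$. Use \eqref{tails} with $b=1/x$, together with $\Psi(y-3/x)\le C\Psi(y)$, to get
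\[
P_{2t}\one_\Sigma\le C\Psi(y)+Cx^6A\ \text{ on }\Sigma,\qquad \P(\Sigma)\le C\Psi(y)+C\kappa x^4 .
\]
With \eqref{small} and $x^4\Psi(y)\le Cx^{-14}$, this gives
\[
\|P_t\one_\Sigma\|_2^2=\E[\one_\Sigma P_{2t}\one_\Sigma]\le C\Psi(y)^2+C\kappa x^{-14}.
\]
Finally, Proposition \ref{majorant}(d) gives $\E[\sqrt A\,\one_\Sigma]\le\E[H_tP_t\one_\Sigma]\le Cx^2\sqrt\kappa\,\|P_t\one_\Sigma\|_2$.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{main}.}
Let $f$ be given by \eqref{sol}, and put $\Theta=\sqrt\kappa\,x^2\varphi(x)+\kappa x^{-4}$. We must show that $|\DD(f)|\le C\Theta$.

Fix a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-1/2,\infty)$. Set $f_1(y)=\zeta(y-x)f(y)$ and $f_0=f-f_1$. For $0\le j\le4$,
\begin{align*}
f^{(j)}(y)&=\Psi(x)\int_0^\infty v^je^{yv-v^2/2}\,dv=\frac{\Psi(x)}{\varphi(y)}\,\E\big[(y+N)^j\one_{\{y+N>0\}}\big]&&(y\le x),\\
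|f^{(j)}(y)|&=\Phi(x)\int_0^\infty v^je^{-yv-v^2/2}\,dv\le j!\,y^{-j-1}&&(y>x).
\end{align*}
The first expression increases in $y$. Hence $f_0$ is smooth and $\|f_0^{(j)}\|_\infty\le Cx^3e^{-x/2}$. The function $f_1$ vanishes on $(-\infty,x-1]$, is smooth on each side of $x$, and satisfies
\begin{equation}\label{f1}
|f_1^{(j)}(y)|\le Cx^{j-1}\frac{\varphi(x)}{\varphi(\min\{x,y\})}\le Cx^{j-1}\qquad(y>x-1).
\end{equation}

\smallskip
\emph{Step 1: the smooth part.} Since $0\le f_0\le f\one_{(-\infty,x]}$,
\[
|\E f_0''(N)|=|\E[(N^2-1)f_0(N)]|\le\Psi(x)\int_{-\infty}^x(1+y^2)\Phi(y)\,dy\le Cx^2\varphi(x).
\]
The remainder in Proposition \ref{smooth} is at most $Cx^3e^{-x/2}\kappa\log(e/\kappa)$. If $\log(e/\kappa)\le4x^2$, this is at most $C\kappa x^{-4}$. Otherwise $\kappa^{1/4}\le C\varphi(x)$, and it is at most $C\kappa^{3/4}\le C\sqrt\kappa\,\varphi(x)$. Thus $|\DD(f_0)|\le C\Theta$.

\smallskip
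\emph{Step 2: inserting the cutoff.} Let $g(y)=\int_{-\infty}^yf_1$, so that $0\le g\le Cw$. We now write $f_1,f_1',g$ for $f_1(F),f_1'(F),g(F)$. Define the edge function
\[
\Xi=\delta\,\nabla(\chi f_1)-\delta^2\,\overline{\chi f_1'}-\nabla\chi\,\nabla g .
\]
By \eqref{ibp} and \eqref{sym}, $\frac12\E\av\Xi=\E[\chi Ff_1]-\E[\chi(1+U)f_1']+\E[g\LL\chi]$. Therefore
\begin{equation}\label{four}
\DD(f_1)=\E[(1-\chi)(Ff_1-f_1')]-\E[g\LL\chi]+\E[\chi Uf_1']+\tfrac12\E\av\Xi .
\end{equation}
We have $|Ff_1-f_1'|\le C\one_{\{F>x-1\}}$. By Lemma \ref{bad}, the first two terms are at most $C\kappa x^{-4}$ in absolute value.

For the third term, let $\nu$ be the probability measure on $[x-1,x]$ with distribution function $\varphi(x)/\varphi(y)$ there. By \eqref{f1}, $|f_1'|\le C\int\one_{\{F>y\}}\,\nu(dy)$. The inequality $y\Psi(y)\le\varphi(y)$ gives $\int\Psi\,d\nu\le2\varphi(x)$. Since $\chi|U|\le\sqrt A\,\one_{\{A\le\eps\}}$, Lemma \ref{good} yields $|\E[\chi Uf_1']|\le C\Theta$.

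\smallskip
\emph{Step 3: the edge term.} Put $\iota=\one_{\{F>x/2\}}$, so that $\iota\le w(F)$. We claim that
\begin{equation}\label{Xi}
|\Xi|\le C\Big(x^{-4}\delta^4+x^2\,\overline{\chi\iota}\,\delta^4+\overline\iota\,(\nabla\theta)^2+\overline\chi\,\delta^2c_x\one_{\{|\delta|\le1/x\}}\Big).
\end{equation}
If $|\delta|>x/4$, then \eqref{f1} gives $|\Xi|\le C|\delta|/x+C\delta^2\,\overline{\chi\iota}$, which is enough.

Let $|\delta|\le x/4$. Then $\Xi=0$ unless $F>x-1$ at one end of the edge, and in that case $\iota=1$ at both ends. The identities $\nabla(GH)=\overline G\,\nabla H+\overline H\,\nabla G$ and $\overline{GH}=\overline G\,\overline H+\frac14\nabla G\,\nabla H$ give
\[
\Xi=\overline\chi\,\delta\,r_{f_1}-\nabla\chi\,\big(r_g+\tfrac14\delta^2\nabla f_1'\big).
\]
The last bracket is at most $C\delta^2$ in absolute value, because $f_1'$ is bounded. Moreover
\[
|\nabla\chi|\,\delta^2\le2\sqrt{\overline\chi}\,|\nabla\theta|\,\delta^2\le\overline\chi\,\delta^4+(\nabla\theta)^2 .
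\]
We always have $|r_{f_1}|\le C|\delta|$, and so $|r_{f_1}|\le Cx^2|\delta|^3$ if $|\delta|>1/x$. The latter bound also holds if $c_x=0$, by \eqref{f1} with $j=3$. This proves \eqref{Xi}.

Apply $\E\av{\cdot}$ to \eqref{Xi} and use \eqref{sym}. Since $\chi R\le\chi A\le\eps\theta$, the first three terms give at most
\[
C\Big(x^{-4}\E R+x^2\eps\,\E[\theta\iota]+\E\big[\iota\av{(\nabla\theta)^2}\big]\Big)\le C\kappa x^{-4},
\]
by Lemmas \ref{spectral} and \ref{bad}.

\smallskip
\emph{Step 4: crossings of the level $x$.} Let $\Omega'=\{F\ge x-1/x,\ A\le\eps\}$. On every edge $(n,n')$ we have $\overline\chi\le2\chi(n)+(\nabla\theta)^2$. If $c_x=1$ and $|\delta|\le1/x$, then $F\ge x-1/x$ at both ends. The second identity in \eqref{sym} thus gives
\[
\E\av{\overline\chi\,\delta^2c_x\one_{\{|\delta|\le1/x\}}}\le4\,\E[T_x\one_{\Omega'}]+\E\big[\iota\av{(\nabla\theta)^2}\big].
\]
The last term was bounded in Step 3.

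Take $s=x^{-2}$, $y=x-6/x$ and $n\in\Omega'$. Then $e^{-s}F(n)\ge x-2/x$. For $u\le s$ we have $P_uA(n)\le e\eps$, and hence $P_uU(n)\le1$. By \eqref{var}, $\E_n[\xi_s^2]\le4s$. The inequalities of Chebyshev and Markov now give
\[
\P_n(\xi_s\le-4/x)\le\tfrac14,\qquad\P_n(A(X_s)>12\eps)\le\tfrac14 .
\]
Therefore $\one_{\Omega'}\le2P_s\one_{\Omega_y}$. By Proposition \ref{majorant}(c), Lemma \ref{good} and $x\Psi(y)\le C\varphi(x)$,
\[
\E[T_x\one_{\Omega'}]\le2\,\E[\one_{\Omega_y}P_sT_x]\le4x\,\E\big[\sqrt A\,\one_{\Omega_y}\big]\le C\Theta .
\]
Every term in \eqref{four} is thus at most $C\Theta$ in absolute value. \qed

\subsection{Proof of Theorem \ref{lower}}
Let $\Pi_\lambda$ be Poisson with mean $\lambda$ and independent of $N$. For $a^2\lambda\le1$ put
\[
Y=a(\Pi_\lambda-\lambda)+bN,\qquad b=\sqrt{1-a^2\lambda}.
\]
This variable has unit variance and fourth cumulant $a^4\lambda$.

We first approximate $Y$ inside $\CC_q$. Take disjoint intervals $B_{jl}$ of length $h=(\lambda/k)^{1/q}$ and set
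\[
Z_k=\sum_{j=1}^k\prod_{l=1}^q\big(\eta(B_{jl})-h\big)\in\CC_q .
\]
Every central moment of $\eta(B_{jl})$ of order at least $2$ is $h+O(h^2)$. So $Z_k$ has variance $\lambda$, and each of its higher cumulants tends to $\lambda$. Hence $Z_k\to\Pi_\lambda-\lambda$ in law, with all moments. Likewise $(\Pi_{\lambda'}-\lambda')/\sqrt{\lambda'}\to N$ as $\lambda'\to\infty$. Using disjoint intervals for the two summands and a diagonal sequence, we obtain normalised elements of $\CC_q$ that converge to $Y$ in law and in fourth moment.

By symmetry it now suffices, for $x\ge0$, to find $a,\lambda$ such that $a^4\lambda<\kappa$, $\P(Y=x)=0$ and $|\P(Y>x)-\Psi(x)|\ge c\,\EE(\kappa,x)$.

\smallskip
\emph{One large jump.} Let $x\ge2$, $a=2x$ and $\lambda=\frac1{32}\min\{\kappa x^{-4},x^{-2}\}$. Then $0\le(x+a\lambda)/b-x\le Cx^3\lambda$. The events $\{\Pi_\lambda=0\}$ and $\{\Pi_\lambda=1\}$ give
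\[
\P(Y>x)\ge e^{-\lambda}\Psi\Big(\frac{x+a\lambda}b\Big)+\frac{\lambda e^{-\lambda}}2\ge\Psi(x)+\frac\lambda4-C\lambda x^3\varphi(x).
\]
For $x$ above an absolute constant $x_0\ge2$, the error is therefore at least $\lambda/8$. This settles the case $x\ge x_0$, $\kappa\ge1$. For $x\ge x_0$ and $\kappa\le1$ it gives the lower bound $c\kappa x^{-4}$.

\smallskip
\emph{Skewness.} Let $\kappa\le1$, $a=\sqrt\kappa$ and $\lambda=1/(2a^2)$. The characteristic function of $Y$ is
\[
\gamma(a,t)=\exp\Big(-\frac{t^2}4-\frac{t^2}2\int_0^1(1-u)e^{iatu}\,du\Big),\qquad|\gamma(a,t)|\le e^{-t^2/4}.
\]
Each of its partial derivatives is bounded by a polynomial in $t$ times $e^{-t^2/4}$, uniformly for $a\in[0,1]$. By Taylor's formula in $a$, the function $\gamma(a,t)-e^{-t^2/2}(1+a(it)^3/12)$ and its first five $t$-derivatives are bounded by $Ca^2e^{-t^2/8}$. By Fourier inversion, the density of $Y$ differs from $\varphi(y)(1+a(y^3-3y)/12)$ by at most $C\kappa|y|^{-5}$. Hence
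\[
\P(Y>x)-\Psi(x)\ge\tfrac1{12}\sqrt\kappa\,(x^2-1)\varphi(x)-C\kappa x^{-4}.
\]
If the first term on the right is at least twice the second, we use this example. Otherwise we use the previous one. This settles the case $x\ge x_0$, $\kappa\le1$.

\smallskip
\emph{Lattice effects.} Let $0\le x\le x_0$, $a=\lambda^{-1/2}$ and $\lambda_0=2/\min\{\kappa,1\}$. Choose $\lambda\in[\lambda_0,\lambda_0+1]$ so that $\lambda+x\sqrt\lambda$ is an integer. By Stirling's formula, $\P(Y=x)\ge c/\sqrt\lambda\ge c\,\EE(\kappa,x)$. Thus one of $\P(Y>x)$ and $\P(Y\ge x)$ differs from $\Psi(x)$ by at least $c\,\EE(\kappa,x)$. A small increase of $\lambda$ in the first case, or a small decrease in the second, moves the atom off $x$ and keeps at least half of this difference. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{zone}]
Put $\rho_n=\kappa_ne^{x_n^2/2}(1+x_n)^{-3}$. Taking logarithms shows that \eqref{eq:zone} is equivalent to $\rho_n\to0$. For $\kappa_n\le1$, the ratio $\EE(\kappa_n,x_n)/\Psi(x_n)$ is comparable to $\sqrt{\kappa_n}(1+x_n)^3+\rho_n$. It therefore lies between $c\rho_n$ and $C(\sqrt{\rho_n}+\rho_n)$. Now apply Theorems \ref{main} and \ref{lower}.
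\end{proof}

\begin{proof}[Proof of Corollary \ref{transport}]
Put $\ell=\log(e/\kappa)$. For $\lambda=2/\kappa$, the variable $(\Pi_\lambda-\lambda)/\sqrt\lambda$ lies on a lattice of span $\sqrt{\kappa/2}$, so its $\W_1$-distance to $N$ is at least $c\sqrt\kappa$. Approximating it in $\CC_q$ as above gives the lower bound $c\sqrt\kappa$. In view of this and \eqref{W4}, we may assume that $\kappa$ is smaller than a suitable absolute constant.

For $x=4\sqrt\ell$ we have $\Psi(x/2)\le\kappa^2$. Theorem \ref{lower} then provides $F$ with $\P(F>x)-\Psi(x/2)\ge c\kappa x^{-4}$. In every coupling, $F-N>x/2$ with at least this probability. Hence $\W_p(F,N)^p\ge c\kappa x^{p-4}$, which completes the lower bound.

For the upper bound, let $Q(x)=\inf\{v:\P(F\le v)\ge\Phi(x)\}$. Then $Q(N)$ has the law of $F$. The monotone coupling is optimal for $\W_4$, so $\E|Q(N)-N|^4\le C\kappa$. For a large absolute constant $M$ put
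\[
d_1(x)=M\sqrt\kappa\,(1+x^2),\qquad d_2(x)=\frac{M\kappa}{(1+x^4)\varphi(x)},\qquad d=d_1+d_2 .
\]
Suppose that $d(x)\le1/(1+|x|)$. Then $\varphi$ and $\EE(\kappa,\cdot)$ vary by at most absolute factors on $[x-d(x),x+d(x)]$. Theorem \ref{main} gives $\P(F\le x-d(x))<\Phi(x)\le\P(F\le x+d(x))$, and so $|Q(x)-x|\le d(x)$.

Let $x_*\ge2$ solve $x_*^3\varphi(x_*)=8M\kappa$. Then $x_*^2$ is comparable to $\ell$. For small $\kappa$ we have $d(x)\le1/(1+|x|)$ on $[-x_*,x_*]$, and $d_2\le M\sqrt\kappa$ on $[-x_*/2,x_*/2]$. Using $d_2^p\le d_2$ on the rest of $[-x_*,x_*]$, we obtain
\[
\E\big[|Q(N)-N|^p\one_{\{|N|\le x_*\}}\big]\le C\kappa^{p/2}+C\int_{x_*/2}^{x_*}d_2\varphi\le C\kappa^{p/2}+C\kappa x_*^{-3}.
\]
By H\"older's inequality, the event $\{|N|>x_*\}$ contributes at most $C\kappa^{p/4}\Psi(x_*)^{1-p/4}\le C\kappa x_*^{p-4}$. Taking $p$-th roots finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{multi}]
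After a rotation, $H$ depends only on the first coordinate. We have
\[
\E|F|^4-\E|N_d|^4=\sum_{i,j}\big(\E[F_i^2F_j^2]-2\E[F_iF_j]^2-1\big).
\]
Each summand is nonnegative by \cite[Lemma 2.2]{DVZ}, so the sum is at least $\kappa(F_1)$. Apply Theorem \ref{main} to $\pm F_1$.
\end{proof}

\section{Proofs of auxiliary results}\label{sec5}

We return to the setting of Section \ref{sec2}.

\subsection{Proof of Lemma \ref{crossing}}
By \eqref{sym}, $\E S_1=\frac12\E R\le4\kappa$. For real $a,b$, Cauchy--Schwarz applied to $\int_a^b2|v|\,dv$ gives
\begin{equation}\label{elem}
(b|b|-a|a|)^2\le\tfrac43(b-a)(b^3-a^3)=(b^2-a^2)^2+\tfrac13(b-a)^4 .
\end{equation}
Since $V_i\in\CC_{q-1}$, we have $\sum_j\mu_j\E[D_jV_i\,D_j(V_i^3)]=(q-1)\E[V_i^4]$. The identity in \eqref{elem} then gives the formula for $\E S_2$.

We use the duality and isometry formulas for the Kabanov--Skorohod integral \cite{Las}. If $\Pi$ is a Poisson vector with means $\nu_i$ and $Y=\sum_i(\Pi_iu_i(\Pi-e_i)-\nu_iu_i(\Pi))$, they state that
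\[
\E[GY]=\sum_i\nu_i\E[u_iD_iG],\qquad
\E[Y^2]=\sum_i\nu_i\E[u_i^2]+\sum_{i,j}\nu_i\nu_j\E[D_ju_i\,D_iu_j].
\]
Under $\P_n$, apply these to the new points in Mehler's formula for $X_s$, conditionally on the kept points. Thus $\nu=\alpha\mu/q$. Take $u_i=V_i|V_i|$ and $G=\one_{\{F>y\}}-\frac12$, both evaluated at $X_s$. Then $u_iD_iG=V_i^2|D_iG|$. By Cauchy--Schwarz and \eqref{elem},
\[
\alpha P_sT_y(n)=\E_n[GY]\le\tfrac12\big(\alpha P_sS_1(n)+\alpha^2P_sS_2(n)\big)^{1/2}.
\]
This is the pointwise bound. Integrating over $n$, using Jensen's inequality and letting $s\to\infty$, we get $\E T_y\le\frac12(\E S_1/q+\E S_2)^{1/2}\le\frac12(\frac43\E S_1)^{1/2}\le2\sqrt{\kappa/3}$. \qed

\subsection{Proof of Proposition \ref{majorant}}
We need two consequences of Mehler's formula.

\begin{lemma}\label{mehler}
For $t,u\ge0$ and $H\ge0$,
\[
R^{1/4}\le e^tP_t(R^{1/4}),\qquad \sqrt{P_u\big((P_tH)^2\big)}\le P_t\sqrt{P_u(H^2)} .
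\]
\end{lemma}

\begin{proof}
Fix $n$, and let $i(z)$ be the type of a point $z$ of $n$. From $F=e^tP_tF$ we obtain
\begin{align*}
D_iF(n)&=e^te^{-t/q}\,\E_n[D_iF(X_t)],\\
F(n-e_{i(z)})-F(n)&=e^t\,\E_n\big[\one_{\{z\text{ is kept}\}}\big(F(X_t-e_{i(z)})-F(X_t)\big)\big].
\end{align*}
Now $R(n)^{1/4}$ is the weighted $\ell^4$-norm of the left sides, with weight $\mu_i/q$ for each $i$ and weight $1/q$ for each $z$. The same norm of the variables inside the expectations is at most $R(X_t)^{1/4}$. Minkowski's inequality gives the first claim.

For the second claim put $r=e^{-u/q}$ and $r'=e^{-t/q}$. Give each point of $n$ two Bernoulli marks $b,b'$ with means $r,r'$. Let $\Pi,\Pi'$ be Poisson vectors with means $(1-r)r'\mu$ and $r(1-r')\mu$, and let $\Pi'',\Pi'''$ both have mean $(1-r)(1-r')\mu$. All these objects are independent. Write $n[b]$, $n[b']$ and $n[bb']$ for the configurations of points whose indicated marks equal $1$, and set
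\[
Y_1=n[b]+\Pi+\Pi''',\quad Y_2=n[b']+\Pi'+\Pi''',\quad Y=n[bb']+\Pi+\Pi'+\Pi''.
\]
Then $(Y_1,Y)$ has the law of $(X_u,X_{u+t})$ under $\P_n$, and $(Y_2,Y)$ has the law of $(X_t,X_{u+t})$.

Let $\omega=(b,\Pi)$ and $\omega'=(b',\Pi')$. The variable $Y_1$ is a function of $(\omega,\Pi''')$, the variable $Y_2$ is a function of $(\omega',\Pi''')$, and $\Pi'''$ is independent of $(\omega,\omega',Y)$. By Jensen's inequality,
\[
\sqrt{P_u((P_tH)^2)(n)}\le\big\|\E[H(Y)\mid\omega]\big\|_2,\qquad
\E\sqrt{\E[H(Y)^2\mid\omega']}\le P_t\sqrt{P_u(H^2)}\,(n).
\]
If $\|G(\omega)\|_2=1$, then independence of $\omega$ and $\omega'$ and the conditional Cauchy--Schwarz inequality give $\E[G(\omega)H(Y)]\le\E\sqrt{\E[H(Y)^2\mid\omega']}$. Taking the supremum over $G$ joins the two inequalities.
\end{proof}

Write $U^2+S_1+S_2=|\mathbf G|^2$, where $\mathbf G$ is a finite vector of polynomials of degree at most $2q$. Put $\mathbf Z=\mathbf G-\LL\mathbf G$. Then $\E|\mathbf Z|^2\le9\,\E|\mathbf G|^2\le C\kappa$. Define
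\[
H=\big(|\mathbf Z|^2+5R\big)^{1/2},\qquad A=\int_0^\infty e^{-u}P_u(H^2)\,du .
\]
Then $\E A\le C\kappa$, $\LL A=A-H^2\le A$ and $P_tA\le e^tA$. This proves (b).

Since $\mathbf G=\int_0^\infty e^{-u}P_u\mathbf Z\,du$, Jensen's inequality gives $|\mathbf G|^2\le\int_0^\infty e^{-u}P_u(|\mathbf Z|^2)\,du$. Lemma \ref{mehler} and Jensen's inequality give $P_uR\ge e^{-4u}R$. Hence $U^2+S_1+S_2+R\le A$, which proves (a). Property (c) now follows from Lemma \ref{crossing} and (b), because $\alpha\ge s/2$ for $s\le1$.

For (d), note that $|\mathbf Z|\le P_t|P_{-t}\mathbf Z|$, and that $\sqrt R\le e^{2t}P_t\sqrt R$ by Lemma \ref{mehler}. By Minkowski's inequality,
\[
H\le P_t\widetilde H,\qquad\text{where }\widetilde H=\big(|P_{-t}\mathbf Z|^2+5e^{4t}R\big)^{1/2}.
\]
The second part of Lemma \ref{mehler} gives $\sqrt{P_u(H^2)}\le P_t\sqrt{P_u(\widetilde H^2)}$. Minkowski's inequality in $L^2(e^{-u}du)$ then yields $\sqrt A\le P_tH_t$, where $H_t^2=\int_0^\infty e^{-u}P_u(\widetilde H^2)\,du$. Finally, $\E[H_t^2]=\E[\widetilde H^2]\le Ce^{4t}\kappa$. \qed

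\subsection{Proof of Lemma \ref{coupling}}
Work under $\P_n$. Let $h=t/l$, and let $d_1,\dots,d_l$ be the increments of the martingale $e^{u-t}F(X_u)$ over the grid $0,h,\dots,t$. Their sum is $\xi_t$. Put $m_l=\sum_k\E_n[d_k^4]$.

The function $n'\mapsto\E_{n'}[(e^hF(X_h)-F(n'))^4]$ is a polynomial of degree at most $4q$ whose coefficients are smooth in $h$. It vanishes at $h=0$, and its derivative there is $R$. Therefore
\[
\lim_{l\to\infty}m_l=\int_0^te^{4(u-t)}P_uR(n)\,du .
\]
Let $V$ be the sum of the conditional variances of the $d_k$ given the past of the chain. By \eqref{var} and the Markov property, followed by the inequalities of Minkowski and Jensen,
\[
\|V-\sigma_t^2\|_2\le\int_0^t2e^{2(u-t)}\sqrt{P_u(U^2)(n)}\,du\le\Big(\int_0^t2e^{2(u-t)}P_u(U^2)(n)\,du\Big)^{1/2}.
\]

We now use the Skorokhod embedding for martingales \cite[Theorem 14.16]{Kal}. It provides a Brownian motion $B$ and stopping times $0=\tau_0\le\dots\le\tau_l$ such that $(B_{\tau_k})_k$ has the law of the partial sums of $(d_k)$. Given the past, $\tau_k-\tau_{k-1}$ has mean $v_k=\E[d_k^2\mid d_1,\dots,d_{k-1}]$. Moreover $\E[(\tau_k-\tau_{k-1})^2]\le4\E[d_k^4]$.

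Each of $\tau_l-\sum v_k$, $\sum v_k-\sum d_k^2$ and $\sum d_k^2-V$ is a sum of martingale differences, with $L^2$-norm at most $2\sqrt{m_l}$. Hence $\|\tau_l-\sigma_t^2\|_2\le6\sqrt{m_l}+\|V-\sigma_t^2\|_2$. The variable $B_{\tau_l}-B_{\sigma_t^2}$ is a stochastic integral with quadratic variation $|\tau_l-\sigma_t^2|$. Applying the Burkholder--Davis--Gundy inequality and letting $l\to\infty$, we obtain
\[
\W_4(\xi_t,\sigma_tN)^4\le C\int_0^te^{2(u-t)}P_uA(n)\,du\le Ce^tA(n).
\]
As $t\to\infty$, $\xi_t$ converges in law to $F$ and the integral converges to $\E A/2$. Lower semicontinuity of $\W_4$ gives \eqref{W4}. \qed

\subsection{Proof of Proposition \ref{smooth}}
We may take $M=1$. The last term in \eqref{stein} is at most $\E R/24\le\kappa/3$ in absolute value. Write
\[
f'(y)=a_0+a_1y+a_2(y^2-1)+\psi_0(y),\qquad a_j=\E[f^{(j+1)}(N)]/j!\,.
\]
By Lemma \ref{spectral}, the polynomial part contributes at most $|a_1|\sqrt\kappa+\kappa/2$ to $|\E[Uf'(F)]|$. It remains to bound $\E[U\psi_0(F)]$.

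Let $\psi_t(y)=\E[\psi_0(e^{-t}y+\sigma_tN)]$. Then
\[
\partial_t\psi_t=\psi_t''-y\psi_t',\qquad|\psi_t''|\le2e^{-2t},\qquad|\psi_t'''|\le e^{-3t}.
\]
The functions $\psi_t,\psi_t',\psi_t''$ have Gaussian mean zero. Integrating the two bounds therefore gives
\begin{equation}\label{growth}
|\psi_t(y)|\le Ce^{-2t}\min\{1+y^2,\ e^{-t}(1+|y|^3)\}.
\end{equation}
By Taylor's formula,
\[
\LL(\psi_t(F))=-F\psi_t'(F)+(1+U)\psi_t''(F)+\av{\rho_t},\qquad|\rho_t|\le2e^{-2t}\min\{\delta^2,|\delta|^3\}.
\]
If $U>1$, then $\av{\delta^2}\le4U$. If $U\le1$, then $\av{|\delta|^3}\le2\sqrt R$. In both cases $\av{|\rho_t|}\le8e^{-2t}\sqrt A$.

Put $I(t)=\E[(P_{-t}U)\,\psi_t(F)]$. Since $\LL$ is symmetric and $\|P_{-t}U\|_2\le e^{2t}\sqrt\kappa$,
\[
|I'(t)|=\big|\E\big[(P_{-t}U)\big(U\psi_t''(F)+\av{\rho_t}\big)\big]\big|\le C\kappa .
\]
Couple $F$ and $N$ so that $\E[(F-N)^4]\le C\kappa$. Use the second bound in \eqref{growth} when $|F-N|\le1+|N|$, and the first bound otherwise. This gives
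\[
e^{2t}|\psi_t(F)|\le Ce^{-t}(1+|N|^3)+C(F-N)^2,
\]
and so $|I(t)|\le C\sqrt\kappa\,(e^{-t}+\sqrt\kappa)$. With $t=\frac12\log(1/\kappa)$ we conclude that
\[
|\E[U\psi_0(F)]|=|I(0)|\le|I(t)|+C\kappa t\le C\kappa\log(e/\kappa).
\]
This proves the proposition. \qed

\end{document}
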